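# Homomorphisms of iterated Laurent series: automatic continuity and the degree formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorchinskiy and Osipov classified the continuous homomorphisms between algebras of iterated Laurent series over a commutative ring $A$, and determined which endomorphisms are invertible. We strengthen both theorems. For reduced or Noetherian $A$ we determine exactly when their classification describes all homomorphisms, with no continuity assumption. For example, it does so over every integral domain that is not a field. For arbitrary $A$ we prove that every continuous endomorphism is finite free with an explicit monomial basis, and that its adjoint for the residue pairing is the trace. It follows that every continuous homomorphism is a split injection, which answers a question of Gorchinskiy and Osipov.

## 1. Introduction

Let $A$ be a nonzero commutative ring, and put
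$$L_n=L_n(A)=A((t_1))\cdots((t_n)),\qquad L_0=A.$$
A *homomorphism* $L_n\to L_m$ means a homomorphism of unital $A$-algebras, not necessarily continuous.

Order $\mathbb Z^n$ lexicographically, with the last coordinate dominant. A unit $f\in L_n^\times$ has a valuation $\nu(f)$, which is a locally constant function $\operatorname{Spec}A\to\mathbb Z^n$ (see §2). For a homomorphism $\phi:L_n\to L_m$, let $\Upsilon(\phi)$ be the $m\times n$ matrix with columns $\nu(\phi(t_i))$. If $m=n$, put $d(\phi)=\det\Upsilon(\phi)$.

Call an integer matrix $M$ *positive* if $l>0$ implies $Ml>0$. Equivalently, the last nonzero entries of its columns are positive and lie in rows $p_1<\dots<p_n$ [GO, Lemma 4.1]. For locally constant matrices the condition is imposed pointwise.

### Previous results

Gorchinskiy and Osipov [GO] proved the following for every ring $A$.

- **Classification** (Theorem 4.7). The map $\phi\mapsto(\phi(t_1),\dots,\phi(t_n))$ is a bijection from continuous homomorphisms $L_n\to L_m$ to tuples of units with positive valuation matrix.
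- **Invertibility** (Theorem 6.8). A continuous endomorphism is invertible if and only if $d(\phi)=1$. Its inverse is then its adjoint $\phi^\vee$ for the residue pairing. In general, $\phi^\vee\phi=d(\phi)\cdot\mathrm{id}$ (Proposition 6.3).
- **Injectivity** (Corollary 5.6). A continuous homomorphism is injective if the product of the pivots of $\Upsilon(\phi)$ is not a zero divisor in $A$.

They ask whether a non-injective continuous homomorphism exists (end of §5). They also raise the problem of proving the inversion formula without their theory of thick ind-cones (after Theorem 6.8). The classification and invertibility theorems are used in the same form in [GO2] and in the recent paper [Le]. I know of no later strengthening.

Without the continuity assumption, the known results concern fields. Automorphisms of $k((t))$ are classically continuous. Yekutieli proved automatic continuity for isomorphisms of higher local fields over a perfect field of characteristic $p$. He also constructed discontinuous automorphisms of $k((t_1))((t_2))$ in characteristic zero. See [Y, §2.1 and Example 2.4.24] and [BGW, §1]. A related problem for power series rings is treated in [ES].

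### New results

Throughout, $n,m\ge1$.

**Theorem A.** *Let $A$ be any ring and $\phi:L_n\to L_m$ any homomorphism. Then $\Upsilon(\phi)$ is positive, and $\nu(\phi(f))=\Upsilon(\phi)\nu(f)$ for all $f\in L_n^\times$. In particular $n\le m$, and there is a unique continuous homomorphism $\phi^c$ with $\phi^c(t_i)=\phi(t_i)$ for all $i$.*

Call a field $k$ *exceptional* if either $\operatorname{char}k=0$, or $\operatorname{char}k=p$ and $[k:k^p]=\infty$. A minimal nonzero ideal of $A$ is isomorphic, as a module, to $A/\mathfrak m$ for a unique maximal ideal $\mathfrak m$. Call the ideal *exceptional* if this field is exceptional.

**Theorem B (automatic continuity).** *Let $n\le m$.*

1. *Let $A$ be any ring. If a discontinuous homomorphism $L_n\to L_m$ exists, then $A$ has a nonzero ideal $V$ such that $aV\in\{0,V\}$ for every $a\in A$.*
2. *Let $A$ be reduced or Noetherian. For $m\ge2$, a discontinuous homomorphism $L_n\to L_m$ exists if and only if $A$ has an exceptional minimal ideal. For $m=1$, one exists if and only if $A$ has an exceptional minimal ideal of square zero.*

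Thus **every** homomorphism $L_n\to L_m$ is a substitution $f\mapsto f(\varphi_1,\dots,\varphi_n)$ with positive valuation matrix when $A$ is any of the following:

- an integral domain that is not a field;
- a Noetherian ring with zero socle;
- a finitely generated $\mathbb Z$-algebra.

Over these rings, every $A$-automorphism of $L_n$ therefore preserves the residue and the Contou-Carrère symbol, by [GO, Remark 5.5] and [GO2, Corollary 3.2].

In the next theorem we assume that $M=\Upsilon(\phi)$ is constant. This is always achieved by writing $A$ as a finite product of rings.

**Theorem C (degree formula).** *Let $\phi:L_n\to L_m$ be a homomorphism. Suppose either that $\phi$ is continuous, or that the nilradical of $A$ is finitely generated.*

1. *The map $\phi$ is injective.*
2. *Let $m=n$, and let $\Sigma\ni0$ be a set of representatives of $\mathbb Z^n/M\mathbb Z^n$. Then $L_n$ is free of rank $d(\phi)$ over $\phi(L_n)$, with basis $(t^r)_{r\in\Sigma}$. In particular, $\phi$ is bijective if and only if $d(\phi)=1$.*

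*If $\phi$ is continuous, the following also hold.*

3. *The map $\phi$ has a continuous $L_n$-linear left inverse. In particular it is a closed embedding.*
4. *Let $m=n$, and let $\operatorname{Tr}_\phi:L_n\to L_n$ be the trace of the finite free ring extension $\phi$. For every $f\in L_n$ and every $\omega\in L_n\,\mathrm dt_1\wedge\dots\wedge\mathrm dt_n$,*
$$\operatorname{res}\big(f\,\phi(\omega)\big)=\operatorname{res}\big(\operatorname{Tr}_\phi(f)\,\omega\big).$$
*In other words, $\phi^\vee=\operatorname{Tr}_\phi$.*

Part 1 answers the injectivity question. The invertibility theorem of [GO] is the continuous case of the last assertion of part 2, together with part 4 for $d(\phi)=1$. Our proofs use no ind-schemes, so they also answer the second question.

Over a field, freeness is classical valuation theory, and the compatibility of residues with traces is part of the theory in [Y]. The difficulty over a general ring is that, for $n\ge2$, the coefficients of a nilpotent series need not generate a nilpotent ideal, even if all its exponents are negative.

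Section 7 shows that the hypotheses of Theorem B(2) and Theorem C cannot simply be dropped. For rings that are neither reduced nor Noetherian, I do not claim an exact criterion for automatic continuity.

## 2. Conventions

We use the description of $L_n$ from [GO, §2], phrased in terms of well-ordered sets. The ring $L_n$ consists of the series $f=\sum_l[f]_l\,t^l$ with well-ordered support in $\mathbb Z^n$. Put $v(f)=\min\operatorname{supp}f$ and $v(0)=\infty$. The same definitions give $L_n(V)$ for an $A$-module $V$. The standard basis of $\mathbb Z^n$ is $e_1,\dots,e_n$, and $e_1$ is the least positive element.

If $\mathfrak a\subset A$ is a finitely generated ideal, then $\mathfrak aL_n=L_n(\mathfrak a)$. Hence every homomorphism over $A$ induces one over $A/\mathfrak a$.

**Topology.** A base of neighbourhoods of zero consists of the submodules
$$U_Y=\{f:\operatorname{supp}f\cap Y=\varnothing\},\qquad -Y\text{ well-ordered}.$$
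A family of series is *summable* if the union of its supports is well-ordered and each exponent occurs in only finitely many of them. Equivalently, each $U_Y$ contains all but finitely many members of the family. The coefficientwise sum is then the limit of the finite partial sums.

An $A$-linear map $\Theta:L_n\to L_m$ is continuous if and only if it preserves summable families and their sums. Necessity is clear. For sufficiency, given $Y$, the set $X=\{l:\Theta(t^l)\notin U_Y\}$ contains no infinite increasing sequence, and $\Theta(U_X)\subset U_Y$. Multiplication by a fixed series is continuous.

**Neumann's lemma** [N]. If $X$ and $X'$ are well-ordered, so is $X+X'$, and the addition map $X\times X'\to X+X'$ has finite fibres. The monoid $W$ generated by a well-ordered set of positive elements is well-ordered. Each element of $W$ is a sum of nonzero elements of $W$ in only finitely many ways. In particular, a series $h$ with $v(h)>0$ can be substituted into any formal power series.

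**Units** [GO1, §4.2]. After decomposing $A$ into a finite product, a unit of $L_n$ has the form
$$f=c\,t^l(1+h)+\eta,\qquad c\in A^\times,\quad v(h)>0,\quad \eta\in L_n\text{ nilpotent}.\tag{2.1}$$
Every such element is a unit, and $\nu(f)=l$.

Homomorphisms respect finite product decompositions of $A$. In proving Theorems A and C we may therefore assume that
$$\phi(t_i)=\psi_i+\eta_i,\qquad \psi_i=c_i\,t^{Me_i}(1+h_i),\tag{2.2}$$
where $M$ is constant and $c_i,h_i,\eta_i$ are as in (2.1).

## 3. Proof of Theorem A

We use Specker's theorem [S]: a group homomorphism $\mathbb Z^{\mathbb N}\to\mathbb Z$ kills all but finitely many standard basis vectors.

Let $\mathfrak m$ be a maximal ideal of $A$. Let $\bar\phi:L_n(A)\to L_m(A/\mathfrak m)$ be $\phi$ followed by reduction of coefficients. Its target is a valued field. Put $w=v\circ\bar\phi$. For a unit $f$, the element $w(f)$ is the value of $\nu(\phi(f))$ at $\mathfrak m$.

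We claim that
$$v(h)>0\ \Longrightarrow\ w(h)>0.\tag{3.1}$$
Let $v(h)>0$. Substituting $h$ for $x$ in $\prod_{j\ge1}(1-x^j)^{a_j}\in\mathbb Z[[x]]^\times$ and applying $w$ gives a group homomorphism $\mathbb Z^{\mathbb N}\to\mathbb Z^m$ in the variables $(a_j)$. By Specker's theorem,
$$w(1-h^j)=0\quad\text{for all large }j.\tag{3.2}$$

If $w(h)<0$, then $w(1-h^j)=j\,w(h)\neq0$, contradicting (3.2). Suppose $w(h)=0$. After multiplying $h$ by an element of $A$, we may assume that the leading coefficient of $\bar\phi(h)$ is $1$. Then $w(1-h^j)>0$ for all $j$, again contradicting (3.2). This proves (3.1).

Taking $h=t^l$ with $l>0$ gives $Ml>0$, so $M$ is positive. For $f$ as in (2.1), we have $\bar\phi(\eta)=0$ and $w(1+h)=0$, so $w(f)=Ml$. A locally constant function on $\operatorname{Spec}A$ is determined by its values at closed points. Hence $\nu(\phi(f))=M\nu(f)$. The existence and uniqueness of $\phi^c$ now follow from [GO, Theorem 4.7]. ∎

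**Lemma 3.1.** *Let $A$ be reduced, and let $\phi$ be any homomorphism, written as in (2.2). If $v(f)\ge l$, then*
$$v\big(\phi(f)-[f]_l\,c^l\,t^{Ml}\big)>Ml,\qquad\text{where } c^l=\textstyle\prod_i c_i^{l_i}.\tag{3.3}$$

*Proof.* The ring $L_m$ is reduced. If $v(h)>0$, Theorem A gives $\nu(\phi(1+h))=0$, so $v(\phi(1+h))\ge0$ by (2.1). Therefore $v(g)\ge0$ implies $v(\phi(g))\ge0$. Write $f=[f]_l\,t^l+t^{l+e_1}g$ with $v(g)\ge0$. Now apply (2.2), in which $\eta_i=0$, and use $Me_1>0$. ∎

## 4. Proof of Theorem B

### 4.1. An ideal attached to a discontinuous homomorphism

The next proposition contains Theorem B(1). Its proof is a diagonal argument of the kind used in the theory of slender groups.

**Proposition 4.1.** *Suppose that $\delta=\phi-\phi^c\ne0$. Then $A$ has a nonzero ideal $V$ such that $aV\in\{0,V\}$ for all $a\in A$, and every element of $V$ is a coefficient of some $\delta(f)$.*

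*Proof.* Take the least $j$ for which $\delta$ is nonzero on $L_j\subset L_n$. Put $B=L_{j-1}$ and $x=t_j$. Choose $l$ so that the $A$-linear map
$$\lambda:B((x))\to A,\qquad\lambda(f)=[\delta(f)]_l,$$
is nonzero. It vanishes on $B[x^{\pm1}]$.

We have $\delta(x^sf)=\phi^c(x^s)\,\delta(f)$, and this tends to zero as $s\to+\infty$. Hence
$$\text{for each } f\in B((x)),\qquad\lambda(x^sf)=0\ \text{ for all large }s.\tag{4.1}$$

Let $I\ne0$ be the image of $\lambda$, an ideal of $A$. We claim that $V=bI$ has the required properties for some $b\in A$. Otherwise there is a sequence $b_1=1,b_2,\dots$ with $b_r\mid b_{r+1}$ and $b_{r+1}I\subsetneq b_rI$ for every $r$. Choose $g_r\in B((x))$ such that
$$b_r\lambda(g_r)\notin b_{r+1}I.$$

We choose integers $s_1<s_2<\cdots$ and series $f_r\in x^rB[[x]]$ recursively. By (4.1), take $s_r$ so large that $\lambda(x^{s_r}f_i)=0$ for all $i<r$. Let $f_r$ be the part of $x^{-s_r}g_r$ of $x$-degree at least $r$. Then $x^{s_r}f_r-g_r\in B[x^{\pm1}]$, so $\lambda(x^{s_r}f_r)=\lambda(g_r)$.

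Put $f=\sum_r b_rf_r\in B[[x]]$. The tail $\sum_{i>r}b_if_i$ lies in $b_{r+1}B[[x]]$. Thus, for every $r$,
$$\lambda(x^{s_r}f)\equiv b_r\lambda(g_r)\not\equiv0\pmod{b_{r+1}I}.$$
This contradicts (4.1). ∎

### 4.2. Artinian local rings

**Lemma 4.2.** *Two homomorphisms $L_n\to L_m$ that agree on $t_1,\dots,t_n$ are equal in each of the following cases:*

(a) *$A$ is Artinian local, and its residue field $k$ is not exceptional;*

(b) *$A$ is a field and $m=n=1$.*

*Proof.* (a) Let $p=\operatorname{char}k$, and let $(b_j)$ be a finite basis of $k$ over $k^p$. Every element of $L_n(k)$ is a finite sum $\sum b_jt^rf_{j,r}^p$ with $r\in\{0,\dots,p-1\}^n$. So the module of Kähler differentials $\Omega_{L_n(k)/k[t^{\pm1}]}$ is zero. The maximal ideal of $A$ is finitely generated and nilpotent, so $\Omega_{L_n(A)/A[t^{\pm1}]}=0$ as well. Consequently:

(∗) Two $A[t^{\pm1}]$-algebra maps from $L_n(A)$ that agree modulo a nilpotent ideal of the target are equal.

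This reduces us to $A=k$. We use induction on $n+m$, with the trivial case $n=0$ as the base. Let $M$ be the common valuation matrix, which is positive by Theorem A.

Suppose the last row of $M$ is zero. By Lemma 3.1, both maps take values in $L_{m-1}[[t_m]]$. They agree modulo $t_m$ by induction. By (∗) they agree modulo every power of $t_m$, so they are equal.

Otherwise the last row is $(0,\dots,0,q)$ with $q>0$. By induction the maps agree on $L_{n-1}$, and hence on $L_{n-1}[t_n^{\pm1}]$. By Lemma 3.1, both send $t_n^jL_{n-1}[[t_n]]$ into $t_m^{jq}L_{m-1}[[t_m]]$. So they are equal.

(b) Only the last case occurs, and it uses no assumption on $k$. ∎

### 4.3. Necessity in Theorem B(2)

Let $\phi$ be discontinuous, and take $V$ from Proposition 4.1.

The ideal $V$ is finitely generated. This is clear if $A$ is Noetherian. If $A$ is reduced and $0\ne c\in V$, then $c^2\ne0$, so $V=cV\subset cA\subset V$.

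Put $\mathfrak m=\operatorname{Ann}V$. If $a\notin\mathfrak m$, then $aV=V$, and Nakayama's lemma gives $b\in A$ with $1-ab\in\mathfrak m$. So $\mathfrak m$ is maximal. Let $\mathfrak s$ be a line in the $A/\mathfrak m$-vector space $V$. It is a minimal ideal of $A$.

Suppose $\mathfrak s^2\ne0$. Then $\mathfrak s\not\subset\mathfrak m$, so $A=\mathfrak s\oplus\mathfrak m$ and $\mathfrak m$ is principal. The elements of $\mathfrak s$ are coefficients of values of $\delta$, so $\phi$ and $\phi^c$ induce different homomorphisms over $A/\mathfrak m$. By Lemma 4.2, this field is exceptional and $m\ge2$.

Suppose $\mathfrak s^2=0$. Then $A$ is not reduced, so it is Noetherian. By Krull's intersection theorem, each element of $\bigcap_r\mathfrak m^r$ is killed by an element of $1+\mathfrak m$. Hence $\mathfrak s\not\subset\mathfrak m^r$ for some $r$. Then $\phi$ and $\phi^c$ induce different homomorphisms over $A/\mathfrak m^r$. By Lemma 4.2(a), $\mathfrak s$ is exceptional.

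### 4.4. Sufficiency in Theorem B(2)

The construction adapts Yekutieli's example and works over any ring $A$. Let $aA\cong A/\mathfrak m=k$ be an exceptional minimal ideal. Put $K=k((t_1))$ and $F=k(t_1)$.

There is a nonzero $F$-derivation $D:K\to K$. In characteristic zero this holds because $K/F$ is transcendental. In characteristic $p$ it suffices to see that $K\ne FK^p$ [M, Theorem 26.5]. An element of $FK^p$ is a finite sum $\sum b_jt_1^{r_j}f_j^p$ with $b_j\in k$. Its coefficients therefore span a finite-dimensional $k^p$-space. Since $[k:k^p]=\infty$, some element of $K$ is not of this form.

The extension $K/F$ is separable. Indeed, in characteristic $p$ the field $F^{1/p}$ is the union of the fields $k'(t_1^{1/p})$, with $k'\subset k^{1/p}$ finite over $k$, and
$$K\otimes_Fk'(t_1^{1/p})=k'((t_1^{1/p}))$$
is a field. Hence $K/F$ is formally smooth [M, Theorem 26.9]. So the map $f\mapsto f+D(f)z \pmod{z^2}$ lifts to an $F$-algebra map
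$$K\to K[[z]],\qquad f\mapsto f+\sum_{j\ge1}D_j(f)z^j,\qquad D_1=D.$$

Write $\bar f\in K$ for the reduction of $f\in L_1(A)$. Since $a\mathfrak m=0$, multiplication by $a^j$ is a well-defined map $K\to L_1(A)$ for $j\ge1$. It is injective for $j=1$. Thus
$$\sigma(f)=f+\sum_{j\ge1}a^jD_j(\bar f)\,t_2^j$$
defines an $A[t_1^{\pm1}]$-algebra map $L_1\to L_1[[t_2]]$ that differs from the inclusion.

The map $\sum f_it_2^i\mapsto\sum\sigma(f_i)t_2^i$ is an automorphism of $L_2$, because it induces the identity on the associated graded ring of the $t_2$-adic filtration. If $a^2=0$, then $f\mapsto f+aD(\bar f)$ is already a nontrivial automorphism of $L_1$.

Extend the first automorphism (if $m\ge2$) or the second (if $m=1$) coefficientwise to $L_m$, and restrict to $L_n$. The resulting homomorphism fixes every $t_i$ but is not the inclusion. It is therefore discontinuous. ∎

## 5. Proof of Theorem C(1)–(3)

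Assume (2.2). Until §5.4, let $m=n$. Denote the source copy of $L_n$ by $R$ and the target copy by $S$. By Theorem A, there are continuous homomorphisms $\mu,\psi:R\to S$ with
$$\mu(t_i)=c_it^{Me_i},\qquad\psi(t_i)=\psi_i.$$
For $\chi\in\{\mu,\psi,\phi\}$, define
$$P_\chi:R^\Sigma\to S,\qquad(f_r)\mapsto\sum_{r\in\Sigma}\chi(f_r)\,t^r.$$

We must prove that $P_\phi$ is bijective. Splitting supports into cosets of $M\mathbb Z^n$ shows that $P_\mu$ is a homeomorphism. We pass from $\mu$ to $\psi$, and then from $\psi$ to $\phi$.

### 5.1. The positive terms

Let $W$ be the monoid generated by the supports of the $h_i$. Write $P_\psi P_\mu^{-1}=1+T$. The operator $T$ is continuous, and
$$T(t^{Ml+r})=t^{Ml+r}\Big(\prod_i(1+h_i)^{l_i}-1\Big).$$
Hence $\operatorname{supp}Tf\subset\operatorname{supp}f+(W\setminus\{0\})$.

By Neumann's lemma, the family $(T^jf_i)_{i,j}$ is summable whenever $(f_i)_i$ is. So $\sum_{j\ge0}(-T)^j$ is a continuous inverse of $1+T$, and $P_\psi$ is a homeomorphism.

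In §§5.2–5.3 we regard $S$ as an $R$-algebra **through $\psi$**. It is free with basis $(t^r)_{r\in\Sigma}$. Define continuous $A$-linear maps $\pi_r:S\to S$ by
$$\pi_r\Big(\sum_s\psi(f_s)t^s\Big)=\psi(f_r)t^r.$$
Then $\pi_r=(1+T)\,\mathrm{pr}_r\,(1+T)^{-1}$, where $\mathrm{pr}_r$ keeps the exponents lying in $r+M\mathbb Z^n$. Therefore
$$\operatorname{supp}\pi_r(t^l)\subset l+W.\tag{5.1}$$

### 5.2. Nilpotent series have nilpotent coordinates

For $\alpha\in\mathbb Z_{\ge0}^n$, let $\partial^{[\alpha]}$ be the Hasse derivative. It is the continuous $A$-linear operator with $\partial^{[\alpha]}t^l=\binom l\alpha t^{l-\alpha}$.

**Lemma 5.1.** *Let $\eta\in L_n$ be nilpotent.*

(a) *Every $\partial^{[\alpha]}\eta$ is nilpotent.*

(b) *If $\eta=\sum_r\psi(g_r)t^r$, then every $g_r$ is nilpotent.*

*Proof.* (a) For each prime ideal $\mathfrak p$ of $L_n$, the map $f\mapsto\sum_\alpha(\partial^{[\alpha]}f)z^\alpha$ is a ring homomorphism to the domain $(L_n/\mathfrak p)[[z_1,\dots,z_n]]$. It kills $\eta$. So each $\partial^{[\alpha]}\eta$ lies in every prime ideal.

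(b) Regard $C=S\otimes_RS$ as an $S$-algebra through the left factor. Put
$$u_i=t_i^{-1}\otimes t_i,\qquad\Delta=(u_1-1,\dots,u_n-1)\subset C.$$
We first prove that, for all $f\in S$ and $N\ge1$,
$$1\otimes f\equiv\sum_{|\alpha|<N}t^\alpha\,\partial^{[\alpha]}(f)\,(u-1)^\alpha\pmod{\Delta^N}.\tag{5.2}$$

The elements $u^r$, $r\in\Sigma$, form an $S$-basis of $C$, and $1\otimes f=\sum_r\pi_r(f)u^r$. Define infinite sums in $C$ coordinatewise in this basis. Multiplication by a fixed element of $C$ is given by a matrix over $S$, so it preserves such sums.

By (5.1), the coordinates of $u^l=t^{-l}(1\otimes t^l)$ are supported in $W$. The same then holds for every Laurent polynomial in the $u_i$ with integer coefficients. Hence the family $([f]_l\,t^lQ_l)_l$ is summable for any such Laurent polynomials $Q_l$.

Continuity of the maps $\pi_r$ gives $1\otimes f=\sum_l[f]_l\,t^lu^l$. In $\mathbb Z[u^{\pm1}]$ we can write
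$$u^l=\sum_{|\alpha|<N}\binom l\alpha(u-1)^\alpha+\sum_{|\alpha|=N}(u-1)^\alpha Q_{l,\alpha}.$$
Multiplying by $[f]_l\,t^l$ and summing over $l$ proves (5.2).

Now let $x:R\to K$ be any ring homomorphism to an algebraically closed field, and put $F=K\otimes_RS$. Let $\mathfrak q$ be a maximal ideal of the finite $K$-algebra $F$. It defines an $R$-algebra map $y:S\to F/\mathfrak q=K$. The map $y\otimes\mathrm{id}:C\to F$ sends each $u_i-1$ into $\mathfrak q$. By (a), $y$ kills every $\partial^{[\alpha]}\eta$.

It follows from (5.2) that the element $1\otimes\eta\in F$ lies in $\mathfrak q^N$, for every $\mathfrak q$ and every $N$. Since $F$ is Artinian,
$$0=1\otimes\eta=\sum_rx(g_r)\otimes t^r.$$
Thus $x(g_r)=0$ for every $x$, and so $g_r$ is nilpotent. ∎

### 5.3. The nilpotent terms

Suppose that $\phi$ is continuous. Then
$$\phi(f)=\sum_\alpha\eta^\alpha\,\psi(\partial^{[\alpha]}f),\qquad\eta^\alpha=\textstyle\prod_i\eta_i^{\alpha_i}.$$
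Indeed, the sum is finite, both sides are continuous and $A$-linear, and for monomials this is the binomial theorem.

Let $E_i$ be the matrix over $R$ of multiplication by $\eta_i$ on $S$, in the basis $(t^r)$. These matrices commute and are nilpotent. The last formula gives
$$P_\psi^{-1}P_\phi=1+\mathcal D,\qquad\mathcal D=\sum_{\alpha\ne0}E^\alpha\partial^{[\alpha]},$$
where the derivatives act on $R^\Sigma$ coordinatewise. We claim that $\mathcal D$ is nilpotent.

Let $\mathfrak b\subset R$ be the ideal generated by the entries of the $E_i$ and their first-order partial derivatives. By Lemma 5.1, these finitely many generators are nilpotent. So $\mathfrak b^s=0$ for some $s$.

Apply the Leibniz rule and the identity $\partial^{[\alpha]}\partial^{[\beta]}=\binom{\alpha+\beta}{\alpha}\partial^{[\alpha+\beta]}$. By induction on $j$, each coordinate of $\mathcal D^j((f_r))$ is an integer linear combination of products
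$$\partial^{[\beta_1]}(\epsilon_1)\cdots\partial^{[\beta_N]}(\epsilon_N)\,\partial^{[\gamma]}(f_r),$$
where each $\epsilon_i$ is an entry of one of the matrices $E_1,\dots,E_n$, and
$$N\ge j,\qquad|\beta_1|+\dots+|\beta_N|+|\gamma|=N.$$
At most $N/2$ of the $\beta_i$ satisfy $|\beta_i|\ge2$. So at least $N/2$ of the factors lie in $\mathfrak b$. Hence $\mathcal D^{2s}=0$.

Thus $1+\mathcal D$ has a continuous inverse, and $P_\phi$ is a homeomorphism. This proves part 2 for continuous $\phi$. The coordinate of $P_\phi^{-1}$ indexed by $0\in\Sigma$ is a continuous left inverse of $\phi$, and it is linear for the module structure given by $\phi$. This proves part 3 when $m=n$.

### 5.4. Continuous homomorphisms with $m>n$

Let $p_1<\dots<p_n$ be the pivot rows of $M$. Define continuous homomorphisms $\iota:L_n\to L_m$ and $\tilde\phi:L_m\to L_m$ by
$$\iota(t_i)=t_{p_i},\qquad\tilde\phi(t_{p_i})=\phi(t_i),\qquad\tilde\phi(t_q)=t_q\ \text{ for }q\notin\{p_1,\dots,p_n\}.$$
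Both valuation matrices are positive, and $\phi=\tilde\phi\circ\iota$.

Deleting all monomials that involve a variable other than the $t_{p_i}$ gives a continuous $L_n$-linear left inverse of $\iota$. Composing it with the left inverse of $\tilde\phi$ from §5.3 proves part 3. Part 1 for continuous $\phi$ follows.

### 5.5. Arbitrary homomorphisms when the nilradical is finitely generated

Let $\mathfrak n$ be the nilradical. It is nilpotent, and $\phi$ respects the finite filtrations by $L_n(\mathfrak n^j)=\mathfrak n^jL_n$ and $L_m(\mathfrak n^j)$. It suffices to prove injectivity of $\phi$, and bijectivity of $P_\phi$, on each graded piece.

Let $V=\mathfrak n^j/\mathfrak n^{j+1}$, with generators $b_1,\dots,b_s$. Let $\bar\phi$ be the homomorphism induced over $A/\mathfrak n$. The induced map $\phi_V:L_n(V)\to L_m(V)$ sends $\sum b_if_i$ to $\sum b_i\bar\phi(f_i)$. Any $f\in L_n(V)$ can be written as $\sum b_if_i$ with $\operatorname{supp}f_i\subset\operatorname{supp}f$. So Lemma 3.1 for $\bar\phi$ gives (3.3) for $\phi_V$. In particular $\phi_V$ is injective, which proves part 1.

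Let $m=n$. By (3.3), the additive map $\Theta$ induced by $P_\phi P_\mu^{-1}$ on $L_n(V)$ satisfies
$$v(\Theta f-f)>v(f)\qquad\text{for all } f\ne0.$$
Every additive map with this property is bijective, by induction on $n$. For $n=0$ it is the identity. For $n\ge1$ it preserves the $t_n$-adic filtration, and it induces a map with the same property on each graded piece $L_{n-1}(V)t_n^i$. These induced maps are bijective by induction. The filtration is exhaustive, separated and complete, so $\Theta$ is bijective. This proves part 2. ∎

## 6. Proof of Theorem C(4)

Forms are understood as in [GO]: they belong to the exterior algebra of the free module $\bigoplus_i L_n\,\mathrm dt_i$, with $\mathrm df=\sum_i(\partial f/\partial t_i)\,\mathrm dt_i$. Continuous homomorphisms act on forms and commute with $\mathrm d$. Put
$$\omega_0=\frac{\mathrm dt_1}{t_1}\wedge\dots\wedge\frac{\mathrm dt_n}{t_n},$$
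so that $\operatorname{res}(f\omega_0)=[f]_0$. Since $\operatorname{Tr}_\phi(f\phi(g))=\operatorname{Tr}_\phi(f)\,g$, it suffices to prove
$$\operatorname{res}(f\,\phi(\omega_0))=[\operatorname{Tr}_\phi f]_0.\tag{6.1}$$
Both sides commute with change of the coefficient ring. For the right side, this holds because $(t^r)_{r\in\Sigma}$ is a basis over every coefficient ring.

**Reduction to $\mathbb Q$-algebras.** We use a scaling argument, suggested by the use of cones in [GO1]. Over $A[z]$, consider the continuous endomorphism $t_i\mapsto\psi_i+z\eta_i$. It specializes to $\phi$ at $z=1$. For this endomorphism, (6.1) is an equality in $A[z]$, so it suffices to prove it modulo $z^N$ for every $N$.

Choose a surjection onto $A$ from a $\mathbb Z$-torsion-free ring $\tilde A$ in which the $c_i$ lift to units. A polynomial ring over $\mathbb Z[y_1^{\pm1},\dots,y_n^{\pm1}]$ in sufficiently many variables will do. Lift $h_i$, $\eta_i$ and $f$ without enlarging their supports.

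Over $\tilde A[z]/(z^N)$ the series $z\tilde\eta_i$ are nilpotent, whatever lifts were chosen. So $t_i\mapsto\tilde\psi_i+z\tilde\eta_i$ defines a continuous endomorphism that lifts the one over $A[z]/(z^N)$. The ring $\tilde A[z]/(z^N)$ embeds in a $\mathbb Q$-algebra. We may therefore assume that $A\supset\mathbb Q$.

**The monomial case.** We have $\mu(\omega_0)=(\det M)\,\omega_0$. Let $g=\sum_r\mu(g_r)t^r$. For $r\ne0$, the matrix of multiplication by $t^r$ has zero diagonal. So $\operatorname{Tr}_\mu g=(\det M)\,g_0$. Since $[g]_0=[g_0]_0$, formula (6.1) holds for $\mu$.

**The general case.** Let $G$ be the $\mathbb Q$-vector space of all series $h+\eta$ with $v(h)>0$ and $\eta$ nilpotent. The exponential is a homomorphism from $G$ to the group of units with $\nu=0$. By (2.2),
$$\phi(t_i)=c_it^{Me_i}\exp(\xi_i),\qquad \xi_i=\log(1+h_i)+\log(1+\eta_i/\psi_i)\in G.$$
Choose $\zeta_j\in G$ with $\sum_jM_{ji}\zeta_j=\xi_i$. Let $\theta$ be the continuous endomorphism with $\theta(t_j)=t_j\exp(\zeta_j)$. Then $\phi=\theta\circ\mu$, and $\theta$ is an automorphism by part 2.

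The map $\theta$ preserves residues, by the standard argument. Termwise integration shows that every top form $\omega$ is $\operatorname{res}(\omega)\,\omega_0$ plus an exact form. Exact forms have residue zero, and $\theta$ sends exact forms to exact forms. Finally, $\theta(\omega_0)=\bigwedge_j(\mathrm dt_j/t_j+\mathrm d\zeta_j)$ differs from $\omega_0$ by an exact form.

Write $f=\theta(g)$. Then $\operatorname{Tr}_\phi f=\operatorname{Tr}_\mu g$, and
$$\operatorname{res}(f\,\phi(\omega_0))=\operatorname{res}\theta\big(g\,\mu(\omega_0)\big)=\operatorname{res}(g\,\mu(\omega_0))=[\operatorname{Tr}_\mu g]_0.$$
This is (6.1). ∎

Put $\varphi_i=\phi(t_i)$ and $J=\det(\partial\varphi_i/\partial t_j)$. Taking $\omega=t^{-l}\omega_0$ gives the explicit formula
$$\operatorname{Tr}_\phi f=\sum_{l\in\mathbb Z^n}\operatorname{res}\big(f\,\varphi_1^{-l_1-1}\cdots\varphi_n^{-l_n-1}\,J\,\mathrm dt_1\wedge\dots\wedge\mathrm dt_n\big)\,t^l.$$
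When $d(\phi)=1$ we have $\operatorname{Tr}_\phi=\phi^{-1}$, and this is the inversion formula of [GO].

## 7. The hypotheses cannot be dropped

Let $V$ be an infinite-dimensional $\mathbb F_p$-vector space, and let $A=\mathbb F_p\oplus V$ with $V^2=0$. Put $K=L_n(\mathbb F_p)$, so that $L_n(A)=K\oplus L_n(V)$.

The $K$-subspace $VK\subset L_n(V)$ consists of the series whose coefficients span a finite-dimensional space, so it is proper. Choose a $K$-linear projection $\pi$ of $L_n(V)$ onto $VK$. Then $\mathrm{id}_K\oplus\pi$ is an $A$-algebra endomorphism of $L_n(A)$. It fixes every $t_i$, but it is neither injective nor surjective.

So Theorem C(1) and C(2) fail for discontinuous homomorphisms over general rings. This ring $A$ has no exceptional minimal ideal, so the criterion of Theorem B(2) does not extend to all rings either.

## References

[BGW] O. Braunling, M. Groechenig, J. Wolfson, *Geometric and analytic structures on the higher adèles*, Res. Math. Sci. 3 (2016), article 22.

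[ES] P. Eakin, A. Sathaye, *$R$-endomorphisms of $R[[X]]$ are essentially continuous*, Pacific J. Math. 66 (1976), 83–87.

[GO] S. Gorchinskiy, D. Osipov, *Continuous homomorphisms between algebras of iterated Laurent series over a ring*, Proc. Steklov Inst. Math. 294 (2016), 47–66; arXiv:1604.07005.

[GO1] S. Gorchinskiy, D. Osipov, *A higher-dimensional Contou-Carrère symbol: local theory*, Sb. Math. 206 (2015); arXiv:1505.03829.

[GO2] S. Gorchinskiy, D. Osipov, *Higher-dimensional Contou-Carrère symbol and continuous automorphisms*, Funct. Anal. Appl. 50 (2016); arXiv:1604.08049.

[Le] V. Levashev, *Polymultiplicative maps associated with the algebra of iterated Laurent series and the higher-dimensional Contou-Carrère symbol*, Mat. Sb. 217:4 (2026), 106–136; arXiv:2601.10335.

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[N] B. H. Neumann, *On ordered division rings*, Trans. Amer. Math. Soc. 66 (1949), 202–252.

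[S] E. Specker, *Additive Gruppen von Folgen ganzer Zahlen*, Portugaliae Math. 9 (1950), 131–140.

[Y] A. Yekutieli, *An explicit construction of the Grothendieck residue complex*, Astérisque 208 (1992).
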